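\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={5.8in,8.6in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{t_{\mathrm{fast}}}
\newcommand{\ts}{t_{\mathrm{slow}}}

\begin{document}

\title{Coexistence of infinite lineages in first passage percolation in a hostile environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In first passage percolation in a hostile environment on $\Z^d$, a process $FPP_1$ grows from the origin at rate $1$ and activates seeds of density $p$, from which a rival $FPP_\lambda$ grows at rate $\lambda$. Finn and Stauffer found a coexistence phase in which the seeds alone guarantee the survival of $FPP_\lambda$. They asked whether both types can have an infinite line of descent. We prove that they can, for an open set of parameters, in every sufficiently high dimension. Write $1-p=(1+\eps)/2d$ and $\lambda=\ell/2d$, with $\eps\in(0,1]$ and $\ell$ fixed and $d$ large. We show that $FPP_1$ can survive if $\ell\le c\sqrt\eps$ and dies out if $\ell\ge C\sqrt\eps$. If $\ell>\eps$, a single seed has infinitely many descendants and $FPP_\lambda$ conquers a cone around each axis. Thus $FPP_1$ survives against a rival that it cannot encapsulate. The proof carries out a multi-scale analysis on a planar projection of the process.
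\end{abstract}

\section{Introduction}

When two random growths with different rates compete for the sites of $\Z^d$, one expects the faster to surround the slower. This paper shows that something else can happen in \emph{first passage percolation in a hostile environment} (FPPHE). Each type can be the faster one in some directions, and then both keep spreading forever.

The difficulty is to prove that the first type survives. FPPHE is not monotone, and the survival proofs on $\Z^d$ in \cite{SS,FS} need the first type to outrun its rival in every direction. That assumption fails in exactly the regime we want to study. We remove it by projecting the process to a plane in which the rival is slow.

\subsection{First passage percolation in a hostile environment}

The model is due to Sidoravicius and Stauffer \cite{SS}. Each site of $\Z^d\setminus\{0\}$ independently hosts a dormant \emph{seed} with probability $p$. At time $0$ only the origin is occupied, by $FPP_1$. A site of $FPP_1$ reaches each unoccupied neighbour at rate $1$, and a site of $FPP_\lambda$ does so at rate $\lambda$. If $y$ is first reached from $x$, we call $x$ the \emph{parent} of $y$. The site $y$ joins $FPP_1$ if its parent belongs to $FPP_1$ and $y$ is not a seed. Otherwise it joins $FPP_\lambda$. Sites never change type. We assume $\lambda\le1$ throughout.

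A type \emph{survives} if it occupies an infinite connected set. It has an \emph{infinite lineage} if it occupies sites $x_0,x_1,\dots$ with each $x_n$ the parent of $x_{n+1}$. The latter is called infinite geodesic survival in \cite{FS}. For $FPP_1$ the two notions agree. For $FPP_\lambda$ survival is automatic once the seeds percolate, whereas an infinite lineage requires the growth from one seed to go on forever.

\subsection{Our results for FPPHE}

Finn and Stauffer \cite[Question 6.6]{FS} asked whether both types can have infinite lineages simultaneously. We use the parametrisation
\[
q:=1-p=\frac{1+\eps}{2d},\qquad \lambda=\frac{\ell}{2d},\qquad \eps\in(0,1],
\]
and write $T(x)$ for the time at which $x$ is occupied. Our main result is a survival condition whose constant does not depend on the dimension.

\begin{theorem}\label{thm:one}
There is an absolute constant $c_0>0$ such that the following holds for every $\delta\in(0,1)$ and all $d\ge d_0(\delta)$. If $\eps\ge\delta$ and $\ell\le c_0\sqrt\eps$, then with positive probability $FPP_1$ survives and occupies infinitely many sites $x$ with $T(x)\le 750\|x\|_1/\sqrt\eps$.
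\end{theorem}

For small $\eps$, a much smaller rate already suffices for $FPP_\lambda$ to escape.

\begin{theorem}\label{thm:two}
Let $\delta\in(0,1)$, $d\ge d_0(\delta)$ and $\ell\ge\eps+\delta$. Almost surely $FPP_\lambda$ has an infinite lineage, and it occupies all but finitely many sites of a deterministic open cone around each coordinate half-axis.
\end{theorem}

Both theorems apply when $\delta=c_0^2/16$, $\eps\in(\delta,2\delta)$ and $\ell\in(3\delta,4\delta)$. This answers the question in high dimensions.

\begin{corollary}\label{cor:main}
For every sufficiently large $d$ there is a non-empty open set of pairs $(p,\lambda)\in(0,1)^2$ for which, with positive probability, $FPP_1$ and $FPP_\lambda$ both have infinite lineages.
\end{corollary}

The order $\sqrt\eps$ in Theorem~\ref{thm:one} is optimal.

\begin{theorem}\label{thm:ext}
There is an absolute constant $C_0$ such that $FPP_1$ dies out almost surely whenever $d\ge2$ and $\ell\ge C_0\sqrt\eps$.
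\end{theorem}

We do not obtain coexistence in low dimensions. The seeds percolate in our regime, but the proofs make no use of this.

\subsection{Multi-scale analysis in a projection}

The thresholds can be guessed by ignoring collisions, which turns both types into branching random walks. Progress along an axis requires a rare step, so it is governed by the growth rate of the population. The two speeds are about $\eps/\log d$ and $\ell/\log d$. Along a diagonal every step counts. There the nearly critical $FPP_1$ benefits from diffusion, and the speeds in $\|\cdot\|_1$ are of order $\sqrt\eps$ and $\ell$. For $\eps\ll\ell\ll\sqrt\eps$ each type wins somewhere.

To prove survival we project $\Z^d$ to $\Z^2$ along two diagonal directions. As long as the projected front carries a bounded number of sites of $FPP_1$, collisions there are negligible and the front moves at speed of order $\sqrt\eps$. However, the fibres of the projection are infinite. An enormous population could in principle build up behind the front and flood it with $FPP_\lambda$.

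The key step, Lemma~\ref{lem:flood}, shows that such a build-up brings $FPP_1$ to the front. It rests on an expansion estimate that holds however crowded the population is. As a result, a box of the plane is typically either entered long after one of its neighbours, or quickly followed by all of them. A deterministic multi-scale argument turns this alternative into fast growth at all scales.

\subsection{Known results for FPPHE}

Sidoravicius and Stauffer \cite{SS} proved that for $d\ge2$, $\lambda<1$ and small $p$, with positive probability $FPP_1$ survives and all components of $FPP_\lambda$ are finite. They also obtained coexistence for a variant with deterministic passage times, in which $FPP_1$ follows a directed percolation cluster. The picture behind Corollary~\ref{cor:main} is similar to that example, but directed paths are no longer safe when the times are random.

Finn and Stauffer \cite{FS} proved survival of $FPP_1$ for every $p<1-p_c^{\rm site}$, provided $\lambda$ is small in terms of $d$ and $p$. They deduced coexistence for $d\ge3$ when the seeds, with their holes filled, percolate. Our slow/fast alternative is modelled on their negative and positive feedback; see also Dauvergne and Sly \cite{DS}. Candellero and Stauffer proved coexistence on hyperbolic non-amenable graphs \cite{CS1} and showed that the model is not monotone \cite{CS2}.

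\subsection{Related growth models}

In the two-type Richardson model there are no seeds, and the two limit shapes are homothetic. Coexistence is possible at equal rates \cite{HP,GM,Ho}. H\"aggstr\"om and Pemantle \cite{HP} conjectured that it is impossible otherwise, and Amir, Elboim and Kozma \cite{AEK} recently gave a proof in the plane. In FPPHE the seeds change the shape of $FPP_1$ as well as its speed, and this is what permits coexistence.

The anisotropy of high-dimensional first passage percolation was studied by Kesten \cite{Ke}, Dhar \cite{Dh} and Martinsson \cite{Ma}. Section~\ref{sec:shape} adapts Dhar's layer-by-layer exploration. The Busemann function of Section~\ref{sec:buse} is constructed by the averaging method of Damron and Hanson \cite{DH}.

\subsection{Outline of paper}

Section~\ref{sec:pre} gives the constructions we need. Section~\ref{sec:ms} contains the multi-scale analysis, and Section~\ref{sec:proj} verifies its hypothesis for the projected process. Section~\ref{sec:speeds} compares the speeds of the two types. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:end} lists open questions.

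\section{Preliminaries}\label{sec:pre}

We call $FPP_1$ and $FPP_\lambda$ \emph{type 1} and \emph{type 2}. Unoccupied sites, including dormant seeds, are \emph{vacant}. A \emph{source} is a site that is occupied at time $0$ or has a parent of type 1. Unless stated otherwise, $c$ and $C$ denote positive absolute constants. We use three equivalent descriptions of the process.

\paragraph{The Markov chain.} Let $n_i(y)$ be the number of neighbours of $y$ of type $i$. If seeds are revealed only when reached, a vacant site $y$ takes type 1 at rate $qn_1(y)$ and type 2 at rate $pn_1(y)+\lambda n_2(y)$.

\paragraph{Passage times.} Let $(t_e)$ be i.i.d.\ exponential variables of rate $1$, independent of the seeds. Type 1 crosses $e$ in time $t_e$ and type 2 in time $t_e/\lambda$. This gives the correct law because an edge is used only from the endpoint occupied first. Let $T_\lambda(x,y)$ be the first passage metric of the weights $t_e/\lambda$. Since $\lambda\le1$,
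\begin{equation}\label{eq:upper}
T(y)\le T_\lambda(0,y)\quad\text{for all }y.
\end{equation}
Also $T(y)\ge\lambda T_\lambda(0,y)$. By Fact~\ref{f:shape} below, almost surely $O(t^d)$ sites are occupied by time $t$.

\paragraph{Marks.} Start from a finite set of type 1 sites, each with independent exponential clocks of rate $1$ pointing to its $2d$ neighbours. When a clock rings and points to a vacant site, that site becomes a source. It receives the next term of an i.i.d.\ sequence of \emph{marks}, distributed as follows.
\begin{itemize}
\item With probability $q$ the source has type 1, and the mark consists of its $2d$ clocks.
\item Otherwise it has type 2, and the mark is a branching random walk, run from the position and occupation time of the source. Particles neither move nor die, and each gives birth at each neighbouring site at rate $\lambda$.
\end{itemize}
The root of a branching random walk is \emph{real}. Any other particle is real if its parent is real and its site is vacant at its birth, and in that case the site takes type 2. The resulting process has the rates of the Markov chain above.

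\medskip
We use the following results.

\begin{fact}[Shape theorem \cite{CD}]\label{f:shape}
There is a norm $g$ on $\R^d$, invariant under signed permutations of the coordinates, such that almost surely $T_\lambda(0,x)=g(x)+o(\|x\|_1)$.
\end{fact}

\begin{fact}[Cocycle ergodic theorem \cite{BD}]\label{f:coc}
Let $B:\Z^d\to\R$ be random, with $B(0)=0$ and with stationary increments that have all moments. Then there is a random vector $\rho$, with $\E\rho_i=\E B(e_i)$, such that almost surely $B(x)=\rho\cdot x+o(\|x\|_1)$.
\end{fact}

\begin{fact}[Kingman's bound \cite{Ki}]\label{f:king}
A random walk from $0$ whose steps have mean $-\mu<0$ and variance $s^2$ has expected supremum at most $s^2/2\mu$.
\end{fact}

\section{Multi-scale analysis of entrance times}\label{sec:ms}

This section does not involve FPPHE. We write $\|\cdot\|$ for the supremum norm on $\Z^2$. Neighbours, paths and geodesics refer to this norm, and geodesics are taken monotone in each coordinate.

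\begin{definition}
A function $\tau:\Z^2\to[0,\infty)$ is a \emph{growth profile} if $\tau(0)=0$ and every $x$ is joined to $0$ by a path on which $\tau\le\tau(x)$. A point $x$ is \emph{regular} if at least one of the following holds:
\begin{align}
&\tau(y)\le\tau(x)-101\quad\text{for some neighbour $y$ of $x$},\tag{Slow}\\
&\tau(y)\le\tau(x)+1\quad\text{for every neighbour $y$ of $x$}.\tag{Fast}
\end{align}
A finite set $A\subset\Z^2$ is \emph{sparse} if each subset with $m\ge2$ points has diameter at least $100m$.
\end{definition}

\begin{proposition}\label{prop:ms}
There is an absolute constant $\eps_*>0$ with the following property. Let $\tau$ be a random growth profile such that
\[
\P(\text{no point of $A$ is regular})\le\eps_*^{|A|}\quad\text{for every sparse }A.
\]
Then with probability at least $1/2$ there are infinitely many $y$ with $\tau(y)\le3\|y\|$.
\end{proposition}

\subsection{Stuck points}

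Let $L_0=1$, and for $k\ge0$ set
\[
R_k=2^{2k+5}L_k,\quad D_k=16R_k,\quad L_{k+1}=2^{k+11}D_k,\quad
\alpha_k=2-2^{-k},\quad\beta_k=50(1+2^{-k}).
\]
Define
\[
\tau_k(x)=\min_y\{\tau(y)+\beta_k\|x-y\|\},
\]
so that $\tau_{k+1}\le\tau_k\le\tau$ and $\tau_k$ is $\beta_k$-Lipschitz. Call $y$ a \emph{$k$-leader} if $\tau_k(y)=\tau(y)$. By the triangle inequality, every minimiser in the definition of $\tau_k(x)$ is a $k$-leader.

\begin{definition}
A point $y$ is \emph{$k$-stuck} if it is a $k$-leader and $\tau_k(x)>\tau(y)+\alpha_kL_k$ for some $x$ with $\|x-y\|\le L_k$. A point $w$ is \emph{$k$-free} if some minimiser for $\tau_k(w)$ is not $k$-stuck.
\end{definition}

A $0$-stuck point is not regular, since $\beta_0=100$ and $\alpha_0L_0=1$.

\begin{lemma}\label{lem:path}
If $w_0,\dots,w_n$ is a path and $w_0,\dots,w_{n-1}$ are $k$-free, then $\tau_k(w_n)\le\tau_k(w_0)+\alpha_k(n+L_k)$.
\end{lemma}

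\begin{proof}
Let $w$ have a minimiser $y$ that is not $k$-stuck, and let $\|w'-w\|\le L_k$. Then
\[
\tau_k(w')\le\tau_k(y+w'-w)+\beta_k\|w-y\|\le\tau(y)+\alpha_kL_k+\beta_k\|w-y\|=\tau_k(w)+\alpha_kL_k.
\]
Apply this $\lceil n/L_k\rceil$ times along the path.
\end{proof}

The next lemma says that a single obstacle cannot stop the growth at the next scale.

\begin{lemma}\label{lem:two}
Let $y_0$ be $(k+1)$-stuck. Within distance $R_{k+1}$ of $y_0$ there are either two $k$-stuck points more than $D_k$ apart, or a $k$-stuck point $z$ with $\|z\|\le10D_k$.
\end{lemma}

\begin{proof}
Suppose not, and write $L=L_{k+1}$ and $D=D_k$. We show that
\begin{equation}\label{eq:goal}
\tau_k(x)\le\tau(y_0)+\alpha_kL+1002D\quad\text{whenever }\|x-y_0\|\le L.
\end{equation}
This contradicts the assumption on $y_0$, because $(\alpha_{k+1}-\alpha_k)L=1024D$.

First we locate minimisers. If $y$ is a minimiser for $\tau_k(w)$, then, as $y_0$ is a $(k+1)$-leader,
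\[
\tau(y)+\beta_k\|w-y\|\le\tau(y_0)+\beta_k\|w-y_0\|\le\tau(y)+\beta_{k+1}\|y-y_0\|+\beta_k\|w-y_0\|.
\]
Hence $(\beta_k-\beta_{k+1})\|y-y_0\|\le2\beta_k\|w-y_0\|$, which gives
\begin{equation}\label{eq:loc}
\|y-y_0\|\le2^{k+3}\|w-y_0\|.
\end{equation}

Take a geodesic from $y_0$ to $x$. If all its points are $k$-free, Lemma~\ref{lem:path} gives \eqref{eq:goal}. Otherwise let $w$ be the first point that is not, and let $z$ be a minimiser for $\tau_k(w)$. Then $z$ is $k$-stuck, and Lemma~\ref{lem:path} gives
\begin{equation}\label{eq:z}
\tau(z)+\alpha_k\|x-z\|\le\tau_k(w)+\alpha_k\|x-w\|\le\tau(y_0)+\alpha_k(L+L_k).
\end{equation}
So it suffices to prove
\begin{equation}\label{eq:around}
\tau_k(x)\le\tau(z)+\alpha_k\|x-z\|+1000D.
\end{equation}
This is immediate if $\|x-z\|\le10D$, so assume otherwise.

By \eqref{eq:loc} we have $\|z-y_0\|\le2^{k+3}L$, so $\|z\|>10D$ by our supposition. Since $\tau$ is a growth profile, the square $\{u:\|u-z\|=10D\}$ contains a point $u_0$ with $\tau(u_0)\le\tau(z)$. Fix a geodesic from $z$ to $x$. Let $u_0,u_1,\dots$ follow the square for at most $40D$ steps until it meets this geodesic, and then follow the geodesic to $x$. With $s_j=\|u_j-z\|$ we have $s_j\ge10D$ and $j\le s_j+30D$.

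We claim that every $u_j$ is $k$-free. If its predecessors are, then
\begin{equation}\label{eq:uj}
\tau_k(u_j)\le\tau(z)+\alpha_ks_j+62D
\end{equation}
by Lemma~\ref{lem:path}. Suppose that $u_j$ has a $k$-stuck minimiser $y$. As $\|u_j-y_0\|\le2^{k+4}L$, \eqref{eq:loc} puts $y$ within $R_{k+1}$ of $y_0$, and therefore within $D$ of $z$. Since $z$ is a $k$-leader,
\[
\tau_k(u_j)=\tau(y)+\beta_k\|u_j-y\|\ge\tau(z)+\beta_k(s_j-2D)\ge\tau(z)+40s_j,
\]
which contradicts \eqref{eq:uj}. This proves the claim. Now \eqref{eq:uj} at the endpoint $x$ gives \eqref{eq:around}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ms}}

We count embedded binary trees, as in \cite{Ra}. A \emph{$0$-tree} rooted at $x$ is the set $\{x\}$. A \emph{$(k+1)$-tree} rooted at $x$ is the union of two $k$-trees whose roots are within $R_{k+1}$ of $x$ and more than $D_k$ apart. By induction a $k$-tree lies within $2R_k$ of its root. So the two halves of a $(k+1)$-tree are more than $12R_k$ apart, and a $k$-tree has $2^k$ points.

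Trees are sparse. Indeed, if $2^j<m\le2^{j+1}$, then $m$ points cannot lie in one $j$-subtree, so their diameter exceeds $12R_j\ge100m$.

The number $N_k$ of $k$-trees with a given root satisfies $N_{k+1}\le(2R_{k+1}+1)^4N_k^2$. Since $\log R_k=O(k^2+1)$, we get $N_k\le C^{2^k}$. Consider the event that, for some $k$, a $k$-tree with no regular point is rooted within $10D_k$ of $0$. Its probability is at most
\[
\sum_{k\ge0}(20D_k+1)^2(C\eps_*)^{2^k}\le\tfrac12
\]
if $\eps_*$ is small.

Outside this event, Lemma~\ref{lem:two} and induction show that every $k$-stuck point is the root of a $k$-tree with no regular point. In particular $0$, which is a $k$-leader, is never $k$-stuck. Take $x$ with $\|x\|=L_k$ and a minimiser $y$ for $\tau_k(x)$. Then $\tau(y)+50\|x-y\|\le2L_k$. Hence $\|y\|\ge\frac{24}{25}L_k$ and $\tau(y)\le3\|y\|$. As $k$ is arbitrary, the proposition follows.\qed

\section{The projected process}\label{sec:proj}

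\subsection{Setting the parameters}

In this section $\eps\in[\delta,1]$ and $\ell\le c_0\sqrt\eps$, and we set
\[
K=10^5,\qquad c_0=10^{-5}(K+1)^{-4},\qquad\gamma=10^{-5}\sqrt\eps\ge(K+1)^4\ell.
\]
We take an integer $r$ large in terms of $\delta$, and then $d$ large in terms of $\delta$ and $r$. Put
\[
R=10r,\qquad\tf=25R/\sqrt\eps,\qquad\ts=r/\gamma=400\,\tf.
\]
We start the process from a fixed connected set of $r$ type 1 sites containing the origin, with all other sites vacant. The original chain reaches this state with positive probability. We use the construction by marks.

Let $d_1=\lceil d/2\rceil$ and $d_2=d-d_1$, and define $\pi=(\pi_1,\pi_2):\Z^d\to\Z^2$ by
\[
\pi_1(x)=\sum_{i\le d_1}x_i,\qquad\pi_2(x)=\sum_{i>d_1}x_i.
\]
We call $\pi^{-1}(a)$ \emph{column $a$}. Distances between columns are measured in the norm $|\cdot|=\|\cdot\|_1$, and the distance from a site $x$ to column $b$ means $|\pi(x)-b|$. If $a'=a\pm e_i$, each site of column $a$ has exactly $d_i\in[d/3,2d/3]$ neighbours in column $a'$.

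\subsection{The potential and entrance times}

For a branching random walk rooted at $0$, let $Y_s=\sum_uK^{|\pi(u)|}$, summed over the positions of the particles born by time $s$. Put $M=\sup_se^{-\gamma s}Y_s$. The \emph{mass} $m_x$ of a source $x$ is $1$ if $x$ has type 1. If $x$ has type 2 its mass is $M/d$, where $M$ is computed from its mark.

A birth from $u$ increases $Y$ by at most $K^{1+|\pi(u)|}\le KY$, and each particle gives birth at rate $\ell$. So the drift of $Y^4$ is at most $4\ell K(K+1)^3Y^4\le4\gamma Y^4$. The maximal inequality for supermartingales gives $\P(M>u)\le u^{-4}$. Thus $\E M\le4/3$ and $\E M^2\le2$, and the mass $m$ of a mark satisfies
\begin{equation}\label{eq:mass}
\E m\le\frac7{3d},\qquad\E m^2\le\frac2d.
\end{equation}

Define the \emph{potential}
\[
W_t(b)=\sum_{x\text{ source},\ T(x)\le t}m_x\,e^{\gamma(t-T(x))}K^{-|\pi(x)-b|},\qquad t\in\R,\ b\in\Z^2.
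\]
It is non-decreasing and right-continuous in $t$, and $W_t(b')\ge K^{-|b-b'|}W_t(b)$. Let $O_t(a)$ be the number of occupied sites of column $a$ at time $t$, and $O^1_t(a)$ the number of type 1. Every type 2 site carries a particle of the walk of some source, so
\begin{equation}\label{eq:dom}
W_t(b)\ge\frac1d\sum_aK^{-|a-b|}O_t(a)\qquad\text{and}\qquad W_t(b)\ge\sum_aK^{-|a-b|}O^1_t(a).
\end{equation}

Column $b$ is \emph{hit} at time $t$ if $W_t(b)\ge1$. In particular, a column containing type 1 is hit. For $i\in\Z^2$ let $Q_i=Ri+[-R/2,R/2)^2$, and let $\sigma(i)<\infty$ be the first time a column of $Q_i$ is hit. Set $\tau(i)=\sigma(i)/\tf$.

\begin{lemma}\label{lem:pot}
The function $\tau$ is a growth profile. Moreover, if no column within distance $R$ of $b$ is hit at time $t$, then $W_t(b)<10^{-r}$.
\end{lemma}

\begin{proof}
Suppose column $b$ contains no source at time $t$. Each source is closer to one of the four adjacent columns than to $b$. Hence some adjacent $b'$ has $W_t(b')\ge(K/4)W_t(b)$.

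Start at a hit column and repeat this step. Since $W_t$ is bounded, we pass through hit columns to one containing a source. That source has type 1 or a parent of type 1, and the type 1 sites form a connected set containing $0$. This gives a path of hit columns to $0$, so $\tau$ is a growth profile.

Under the second hypothesis there is no source within distance $R-1$ of $b$. We can therefore take $R$ steps, which gives $W_t(b)<(4/K)^R$.
\end{proof}

\subsection{Activity behind the front}

Let $S_t(a)$ be the number of sources created in column $a$ during $(0,t]$. The second inequality below is the expansion estimate. It makes no assumption on how the sources are arranged.

\begin{lemma}\label{lem:err}
There are random variables $(E_a)_{a\in\Z^2}$ such that, for all $t$ and all adjacent columns $a,a'$,
\begin{align}
\sum_{x\text{ source in column }a,\ 0<T(x)\le t}m_x&\le\frac{3S_t(a)}d+E_a,\label{eq:e1}\\
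\frac{O_{t+1}(a')}d&\ge\frac{S_t(a)}{20d}-E_a.\label{eq:e2}
\end{align}
For distinct $a_1,\dots,a_n$ and positive $u_1,\dots,u_n$, they satisfy
\begin{equation}\label{eq:joint}
\P(E_{a_j}>u_j\text{ for all }j)\le\prod_j\frac6{u_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the sources created in column $a$ after time $0$, in order. Put $V_n=\sum_{k\le n}(m_{x_k}-3/d)$. Say that $x_k$ \emph{covers} a neighbour $y$ if $x_k$ has type 1 and its clock towards $y$ is at most $1$. In that case $y$ is occupied by time $T(x_k)+1$. Let $U_n^{a'}$ be the number of sites of column $a'$ covered by at least one of $x_1,\dots,x_n$. Then \eqref{eq:e1} and \eqref{eq:e2} hold with
\[
E_a=\sup_{n\ge0}\max\Big\{V_n,\ \max_{a'}\frac{n/20-U^{a'}_n}d\Big\},
\]
where $n$ is at most the total number of such sources.

We work in the discrete filtration generated by the initial clocks and the successive marks. The position of the next source is predictable, and its mark is independent of the past. Fix $a$ and $u>0$.

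Let $h(s)$ be the probability that a random walk from $s$, with steps distributed as $m-3/d$, ever exceeds $u$. Then $h(V_n)$ is a supermartingale, and it equals $1$ when $V_n>u$. By \eqref{eq:mass} and Fact~\ref{f:king}, $h(0)\le3/(2u)$.

Next fix $a'=a\pm e_i$ and write $U_n=U_n^{a'}$. Let $G_k$ be the number of neighbours of $x_k$ in column $a'$ that are not covered by $x_1,\dots,x_{k-1}$. Each covered site has $d_i$ neighbours in column $a$, so
\begin{equation}\label{eq:double}
\sum_{k\le n}G_k\ge d_i(n-U_n).
\end{equation}
The increment $U_k-U_{k-1}$ lies in $[0,d]$ and has conditional mean $q(1-e^{-1})G_k$. We have $e^{-s}\le1-(1-e^{-1})s$ on $[0,1]$ and $(1-e^{-1})^2>1/3$. It follows that
\[
Z^{a'}_n=\exp\Big(\frac q{3d}\sum_{k\le n}G_k-\frac{U_n}d\Big)
\]
is a supermartingale. If $n/20-U_n>du$, then \eqref{eq:double} gives $\frac q3\sum_{k\le n} G_k\ge19n/360\ge n/20$, and so $Z^{a'}_n>e^u$.

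Thus $h(V_n)+e^{-u}\sum_{a'}Z^{a'}_n$ is a non-negative supermartingale with initial value at most $6/u$, and it reaches $[1,\infty)$ if $E_a>u$. Stop it when it does. It changes only at steps where a source is created in column $a$. The product of these stopped processes over distinct columns is therefore a supermartingale, and \eqref{eq:joint} follows.
\end{proof}

\begin{definition}
The box $Q_i$ is \emph{contaminated} by column $a$ if some $b\in Q_i$ satisfies $|a-b|\ge r$ and $E_a>2^{|a-b|}$.
\end{definition}

\begin{lemma}\label{lem:cont}
For sparse $A$, the probability that all the boxes $Q_i$, $i\in A$, are contaminated is at most $(e\,2^{-r/4})^{|A|}$.
\end{lemma}

\begin{proof}
Assign each box to a column that contaminates it, and let $k_a$ boxes be assigned to $a$. Let $\Delta_a$ be the distance from $a$ to $\bigcup_{i\in A}Q_i$. If $k_a\ge1$ then $\log_2E_a>\max\{k_ar,\Delta_a\}$, where for $k_a\ge2$ we use that $A$ is sparse. Apply \eqref{eq:joint} and sum over all $(k_a)$ with $\sum k_a=|A|$. The probability is at most
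\[
2^{-r|A|/4}\prod_a\Big(1+6\cdot2^{-\Delta_a/2}\sum_{k\ge1}2^{-kr/4}\Big)\le2^{-r|A|/4}\exp\big(Cr^22^{-r/4}|A|\big).
\]
This gives the result for large $r$.
\end{proof}

If $i$ is not regular for $\tau$, we fix a column $b\in Q_i$ that is hit at time $\sigma=\sigma(i)$. Since (Fast) fails, we can also fix a neighbour $j$ of $i$ with
\begin{equation}\label{eq:notfast}
\sigma(j)>\sigma+\tf.
\end{equation}
Since (Slow) fails,
\begin{equation}\label{eq:notslow}
\text{no column within distance $R$ of $b$ is hit at time }\sigma-\ts.
\end{equation}

\begin{lemma}\label{lem:flood}
Suppose that $i$ is not regular and $Q_i$ is not contaminated. Then at time $\sigma+11R$ there are at least $r$ type 1 sites within distance $2r$ of $b$.
\end{lemma}

\begin{proof}
The type 1 sites form a connected set of size at least $r$. So it is enough to find, by time $\sigma+11R$, a source at distance less than $r$ from $b$. Suppose there is none. Write $W_t=W_t(b)$ and $h=1/\gamma\ge1$, and set
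\[
I_t=\frac1d\sum_aK^{-|a-b|}S_t(a),\qquad\mathcal E=\sum_{a:\,|a-b|\ge r}(2/K)^{|a-b|}\le10^{-r-4}.
\]
Let $t\le\sigma+11R$. For each $a$ with $|a-b|\ge r$, apply \eqref{eq:e2} to an adjacent column $a'$ closer to $b$. Each $a'$ is used at most four times, so \eqref{eq:dom} gives
\[
4W_{t+1}\ge K(I_t/20-\mathcal E).
\]
Next separate the sources according to whether they were present at time $t-h$. By \eqref{eq:e1},
\[
W_t\le e\,(W_{t-h}+3I_t+2\mathcal E),
\]
where one copy of $\mathcal E$ accounts for the $r\le2^r$ initial sites. Together these inequalities give
\begin{equation}\label{eq:rec}
W_t\le3W_{t-h}+\frac{720}KW_{t+1}+186\,\mathcal E.
\end{equation}

Call $t$ \emph{explosive} if $W_t\ge\max\{10W_{t-h},10^{-r}\}$. If $t\le\sigma+11R$ is explosive, \eqref{eq:rec} yields
\[
W_{t+1}\ge\frac K{1440}W_t\ge10W_t\ge10W_{t+1-h},
\]
so $t+1$ is explosive too.

We have $W_\sigma\ge1$, while $W_{\sigma-rh}<10^{-r}$ by \eqref{eq:notslow} and Lemma~\ref{lem:pot}. Let $n\in[0,r-1]$ be the least integer with $W_{\sigma-(n+1)h}<10^{-n-1}$. Then $\sigma-nh$ is explosive. After $11R$ steps we obtain
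\[
W_{\sigma+11R}\ge10^{11R-r}>K^{2R}.
\]
Some column of $Q_j$ is within distance $2R$ of $b$, so it is hit by time $\sigma+11R$. This contradicts \eqref{eq:notfast}.
\end{proof}

\subsection{Activity at the front}

Fix a box $Q_i$, a column $b\in Q_i$ and a neighbour $j$ of $i$. Let $s_0$ be the first time there is a type 1 site within distance $2r$ of $b$. Let $s_1$ be the first time there are at least $r$ such sites, and put $s_2=s_1+12R/\sqrt\eps$. Let $\Lambda_i$ be the union of the columns $a$ with $\|a-Ri\|\le3R$, and put $N=K^{8R}$. We say that $\Lambda_i$ is \emph{uncrowded} if it contains at most $N$ type 1 sites and at most $Nd$ occupied sites.

\begin{definition}
Let $F(i,b,j)$ be the event that $s_2\le s_0+2\ts<\infty$ and that, at time $s_2$, the set $\Lambda_i$ is uncrowded and no column of $Q_j$ contains type 1. The box $Q_i$ \emph{fails} if $F(i,b,j)$ occurs for some $b$ and $j$.
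\end{definition}

\begin{lemma}\label{lem:alt}
If $i$ is not regular, then $Q_i$ is contaminated or fails.
\end{lemma}

\begin{proof}
Suppose $Q_i$ is not contaminated. Lemma~\ref{lem:flood} gives $s_2\le\sigma+\tf$, and \eqref{eq:notslow} gives $s_0>\sigma-\ts$. By \eqref{eq:notfast}, no column of $Q_j$ is hit at time $s_2$. So these columns contain no type 1, and \eqref{eq:dom} at the column $Rj$ shows that $\Lambda_i$ is uncrowded.
\end{proof}

\begin{lemma}\label{lem:fail}
For sparse $A$, the probability that all the boxes $Q_i$, $i\in A$, fail is at most
\[
\big(8R^2\exp\{2-(r-1)\eps^2/2048\}\big)^{|A|}.
\]
\end{lemma}

\begin{proof}
Failure depends only on the Markov chain, and we use its natural filtration. Fix $i,b,j$. We build a supermartingale from a moving subsolution of the equation for the branching random walk.

\emph{The subsolution.} Let $\psi(u)=(1-|u|/4r)_+^2$ and $\Delta\psi(u)=\psi(u+1)+\psi(u-1)-2\psi(u)$, and put $v=\sqrt\eps/6$. For $\alpha\in[1/6,1/2]$ we have
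\begin{equation}\label{eq:psi}
\alpha\Delta\psi+\tfrac3{16}\eps\psi\ge v|\psi'|,
\end{equation}
with one-sided derivatives at $0$. This is clear for $|u|\ge4r$. For $1\le|u|<4r$ we have $16r^2\Delta\psi\ge1$, and with $s=4r-|u|$ the claim reduces to $\frac16+\frac3{16}\eps s^2\ge2vs$, which holds for all $s$. For $|u|<1$ it holds for large $r$, since $\psi\ge1/2$ while $\Delta\psi$ and $\psi'$ are $O(1/r)$.

Let $z(t)=b$ for $t\le s_1$, and let $z(t)$ then move at constant velocity to reach $Rj$ at time $s_2$. Each coordinate moves at speed at most $v$. For $y\in\Z^d$ put
\[
f_t(y)=\tfrac\eps4\,\psi\big(\pi_1(y)-z_1(t)\big)\,\psi\big(\pi_2(y)-z_2(t)\big),
\]
and let $Pf(y)$ be the average of $f$ over the neighbours of $y$. Apply \eqref{eq:psi} to the $k$th factor with $\alpha=(1+\eps/2)d_k/2d$, for $k=1,2$. This gives
\begin{equation}\label{eq:sub}
(1+\tfrac\eps2)Pf_t-(1+\tfrac\eps8)f_t\ge|\partial_tf_t|.
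\end{equation}

\emph{The supermartingale.} Define
\[
H_t=\frac1{2d}\sum_{y\text{ vacant}}n_1(y)f_t(y),\qquad
J_t=\frac\eps{32}\sum_{x\text{ of type 1},\ s_0<T(x)\le t}f_{T(x)}(x).
\]
Let $X_t=1$ for $t\le s_0$, and afterwards let
\[
X_t=\exp\big\{J_t-H_t+H_{s_0}-(t-s_0)/\ts\big\}.
\]
We stop $X$ at time $\min\{s_2,s_0+2\ts\}$, or earlier if $\Lambda_i$ becomes crowded.

Only transitions at vacant sites $y$ with $f(y)+Pf(y)>0$ change $X$. All neighbours of these sites lie in $\Lambda_i$, and the sums below run over these sites. Two distinct sites of $\Z^d$ have at most two common neighbours. So, while $\Lambda_i$ is uncrowded,
\begin{equation}\label{eq:pairs}
\sum_yn_1\le2dN,\qquad\sum_yn_1(n_1-1)\le2N^2,\qquad\sum_yn_1n_2\le2N^2d.
\end{equation}

If $y$ takes type 2, then $X$ is multiplied by $e^{u_y}$, where $u_y=n_1(y)f(y)/2d\le N/2d$. By \eqref{eq:pairs} and $\lambda\le1/d$, these transitions contribute to the drift of $X$, divided by $X$, at most
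\[
\sum_y(n_1+\lambda n_2)(u_y+u_y^2)\le H+CN^3/d.
\]
If $y$ takes type 1, then $H$ increases by at least $Pf(y)-(n_1+n_2)/d$ and $J$ increases by $\eps f(y)/32$. Since $0\le f\le\eps/4$, the relative change of $X$ is at most
\[
\tfrac\eps{16}f(y)-(1-\tfrac\eps4)Pf(y)+C(n_1+n_2)/d.
\]
This transition has rate $(1+\eps)n_1/2d$. By \eqref{eq:pairs}, the last term contributes at most $CN^2/d$ in total. As $(1+\eps)(1-\eps/4)\ge1+\eps/2$, the drift of $X$ divided by $X$ is at most
\[
\frac1{2d}\sum_yn_1(y)\Big[-\partial_tf+(1+\tfrac\eps8)f-(1+\tfrac\eps2)Pf\Big](y)+\frac{CN^3}d-\frac1{\ts}.
\]
By \eqref{eq:sub} this is negative for large $d$. So $X$ is a supermartingale.

\emph{Its value on failure.} On $F(i,b,j)$ the process $X$ runs until time $s_2$, and $H_{s_2}=0$. Each type 1 site created during $(s_0,s_1]$ within distance $2r$ of $b$ adds at least $\eps^2/2048$ to $J$. If $s_0>0$, there are $r-1$ such sites. If $s_0=0$, each initial site within that distance has at least $d$ vacant neighbours, on which $f\ge\eps/1024$. It therefore contributes at least $\eps/2048$ to $H_0$. In both cases
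\[
X_\infty\ge\exp\{(r-1)\eps^2/2048-2\}.
\]

Finally choose $(b,j)$ for each $i\in A$, which can be done in $(8R^2)^{|A|}$ ways. The sets $\Lambda_i$ are disjoint, so the corresponding processes $X$ never jump together. Their product is a supermartingale, and Markov's inequality completes the proof.
\end{proof}

\section{Comparing the speeds of the two types}\label{sec:speeds}

We return to the process started from the origin, constructed from passage times.

\subsection{An upper bound for $FPP_1$}

Put $\phi(\theta)=\frac1d\sum_i\cosh\theta_i$ for $\theta\in\R^d$, and define the open set
\[
\mathcal U=\{\rho\in\R^d:(1+\eps)\phi(s\rho)<1+s\text{ for some }s>0\}.
\]

\begin{lemma}\label{lem:first}
For each compact $\mathcal K\subset\mathcal U$ there is $\xi>0$ such that, almost surely, all but finitely many sources $z$ satisfy
\[
T(z)\ge\max_{\rho\in\mathcal K}\rho\cdot z+\xi\|z\|_1.
\]
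\end{lemma}

\begin{proof}
The ancestors of a source $z$ form a self-avoiding path from $0$ to $z$ with no seed in its interior, and $T(z)$ is the sum of the $t_e$ along it. For $\rho\in\mathcal U$ and a corresponding $s$,
\[
\E\sum_{z\text{ source}}e^{s(\rho\cdot z-T(z))}\le\frac1q\sum_{n\ge0}\Big(\frac{(1+\eps)\phi(s\rho)}{1+s}\Big)^n<\infty.
\]
Hence $T(z)\ge\rho\cdot z$ for all but finitely many sources. For small $\xi$, the set $\mathcal K+[-\xi,\xi]^d$ is covered by finitely many closed cubes contained in $\mathcal U$. Apply the bound to their vertices.
\end{proof}

\subsection{The limit shape of $FPP_\lambda$}\label{sec:shape}

Consider the dual ball of $g$ and its face in the first coordinate direction:
\[
\mathcal D=\{\rho:\rho\cdot x\le g(x)\text{ for all }x\},\qquad\mathcal F=\{\rho\in\mathcal D:\rho_1=g(e_1)\}.
\]
Both are non-empty and compact. Part (ii) below says that the limit shape is almost smooth at the axis.

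\begin{lemma}\label{lem:dual}
\emph{(i)} For $\rho\in\mathcal D$, the $k$th largest of the numbers $\ell|\rho_i|$ is at most $\log(d/k)+C$.

\emph{(ii)} There is a sequence $\eta_d\to0$, independent of $\ell$, such that $\frac1d\sum_i\ell|\rho_i|\le\eta_d$ for all $\rho\in\mathcal F$.
\end{lemma}

\begin{proof}
By scaling assume $\ell=1$, so the edge weights have rate $1/2d$. Call $x_1+\dots+x_k$ the \emph{level} of $x$. Suppose we inspect only edges within level $0$ or between levels $0$ and $1$, and find a bounded random site $X$ of level $1$ and a time $\zeta\ge T_\lambda(0,X)$. Repeating the procedure from $X$ gives i.i.d.\ increments. The law of large numbers and Fact~\ref{f:shape} then give $g(\E X)\le\E\zeta$, so
\begin{equation}\label{eq:layer}
\E[\rho\cdot X]\le\E\zeta\quad\text{for all }\rho\in\mathcal D.
\end{equation}

We shall grow first passage balls in coordinate sublattices $\Z^n$. By the Loomis--Whitney inequality, a set of $j$ sites in $\Z^n$ has at least $2nj^{1-1/n}$ boundary edges. So for $j\le d$ a ball of size $j$ grows at rate at least $j\frac ndd^{-1/n}$. A sum of independent exponentials of rates $1,\dots,j$ is distributed as the maximum of $j$ standard ones. Hence the time to reach size $j_0\le d$ is stochastically at most
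\begin{equation}\label{eq:grow}
\tfrac dn\,d^{1/n}\times\text{the maximum of $j_0-1$ standard exponentials}.
\end{equation}

(i) By symmetry assume $\rho_1\ge\dots\ge\rho_d\ge0$. It suffices to treat $k\le d/2$. Grow a ball from $0$ in $\{x_1=\dots=x_k=0\}$ until it has $\lceil d/k\rceil$ sites. At least $d$ edges lead from it in the directions $e_1,\dots,e_k$. Cross the lightest, whose weight has mean at most $2$. By symmetry $\E X=(e_1+\dots+e_k)/k$. Now \eqref{eq:layer} and \eqref{eq:grow} give
\[
\rho_k\le(1+2k/d)\,d^{2/d}\,(1+\log(d/k))+2\le\log(d/k)+C.
\]

(ii) Take $k=1$. Among the $2d-2$ edges at $0$ within level $0$, let the lightest lead to $\pm e_i$. Subtract its weight from the others, which are then again independent exponentials. Grow two balls of $d$ sites each: one from $0$ in $\{x_1=0,\,x_i=0\}$, and one from $\pm e_i$ in $\{x_1=0,\,x_i=\pm1\}$. In each ball select the site whose edge in direction $e_1$ is lightest. Let $Y$ and $Y'$ be the displacements of these sites from the two starting points. Given $i$, they are independent, identically distributed, symmetric, and independent of the sign.

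Cross the first selected edge if $\rho\cdot Y\ge\rho\cdot Y'$, and the second otherwise. The larger of the two growth times is bounded as in \eqref{eq:grow}, with $2d$ exponentials. So we may take $\E\zeta\le\log d+C$. Moreover
\[
\E[\rho\cdot X]=\rho_1+\tfrac12\E|\rho\cdot(Y-Y')|\ge\rho_1+\tfrac12\E|\rho\cdot Y|.
\]

Let $\mathcal J$ be the set of non-zero coordinates of $Y$. We claim that $|\mathcal J|\ge\sqrt{\log d}$ with probability tending to $1$. By \eqref{eq:grow}, the first ball is complete by time $t=\frac32\log d$ with probability tending to $1$. A given self-avoiding path of length $j$ has weight at most $t$ with probability at most $(t/2d)^j/j!$. Consider the paths from $0$ of weight at most $t$ that are shorter than $\sqrt{\log d}$ or use some coordinate twice. Their expected number is at most
\[
\sum_{j<\sqrt{\log d}}\frac{t^j}{j!}+\sum_j\frac{j^2}d\,\frac{t^j}{j!}=o(d).
\]
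Since $Y$ is a uniform choice among the $d$ sites of the ball, the claim follows.

The law of $Y$ is invariant under signed permutations of the coordinates $2,\dots,d$. Put $\bar\rho=\frac1{d-1}\sum_{j\ge2}|\rho_j|$. By the Khintchine and Cauchy--Schwarz inequalities, for large $d$,
\[
\E|\rho\cdot Y|\ge c\,\E\Big(\sum_{j\in\mathcal J}\rho_j^2\Big)^{1/2}\ge c\,\bar\rho\,\E|\mathcal J|^{1/2}\ge c\,\bar\rho\,(\log d)^{1/4}.
\]
So \eqref{eq:layer} gives
\begin{equation}\label{eq:tilt}
\rho_1+c\,\bar\rho\,(\log d)^{1/4}\le\log d+C.
\end{equation}

On the other hand, summing over paths gives
\[
\E\sum_xe^{\theta x_1-sT_\lambda(0,x)}\le\sum_n\big(\phi(\theta e_1)/s\big)^n,
\]
which is finite for $s>\phi(\theta e_1)$. Thus $g(e_1)\ge\theta/\phi(\theta e_1)$ for $\theta>0$. The choice $\theta=\log(d/\log d)$ yields $g(e_1)\ge\log d-\log\log d-1$. For $\rho\in\mathcal F$, \eqref{eq:tilt} now gives $\bar\rho\le C(\log d)^{-1/4}\log\log d$ and $\rho_1\le\log d+C$. This proves (ii).
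\end{proof}

\subsection{A Busemann function}\label{sec:buse}

\begin{lemma}\label{lem:buse}
The weights $(t_e)$ can be coupled with a function $B:\Z^d\to\R$ such that, almost surely, $B(0)=0$ and:
\begin{enumerate}
\item[(a)] $B(y)-B(x)\le T_\lambda(x,y)$ for all $x,y$;
\item[(b)] every $x$ has a neighbour $y$ with $B(y)-B(x)=t_{xy}/\lambda$;
\item[(c)] $B(x)=\rho\cdot x+o(\|x\|_1)$ for some random $\rho\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi_n=\{x:x_1=n\}$ and $B_n(x)=T_\lambda(0,\Pi_n)-T_\lambda(x,\Pi_n)$. The increment of $B_n$ along an edge $e$ is at most $t_e/\lambda$ in absolute value, and (b) holds at every $x\notin\Pi_n$. Choose $n$ uniformly from $\{1,\dots,n_0\}$. The joint laws of the weights and increments are tight as $n_0\to\infty$. Any subsequential limit is translation invariant. It satisfies (a) and (b), since these amount to closed conditions on the edges at each site.

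The increments are uniformly integrable, and $\E B_n(e_1)=\E T_\lambda(0,\Pi_n)-\E T_\lambda(0,\Pi_{n-1})$. Therefore
\[
\E B(e_1)=\lim_{n\to\infty}\frac{\E T_\lambda(0,\Pi_n)}n=\min_{x:\,x_1=1}g(x)=g(e_1),
\]
by Fact~\ref{f:shape} and the symmetry and convexity of $g$. Let $\rho$ be given by Fact~\ref{f:coc}. By (a) and Fact~\ref{f:shape} we have $\rho\in\mathcal D$, so $\rho_1\le g(e_1)$. Since $\E\rho_1=g(e_1)$, equality holds almost surely.
\end{proof}

\section{Proofs of Theorems~\ref{thm:one}, \ref{thm:two} and \ref{thm:ext}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Work in the setting of Section~\ref{sec:proj}. If no point of a sparse set $A$ is regular, Lemma~\ref{lem:alt} shows that at least half of its boxes are contaminated or at least half fail. Subsets of sparse sets are sparse. By Lemmas~\ref{lem:cont} and~\ref{lem:fail}, this has probability at most $2^{|A|+1}\omega^{|A|/2}$, where $\omega=\omega(r,\delta)\to0$ as $r\to\infty$. Fix $r$ with $4\sqrt\omega\le\eps_*$, and then take $d$ large. By Proposition~\ref{prop:ms}, with probability at least $1/2$ there are infinitely many $i$ such that some $b\in Q_i$ is hit by time
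\[
t_i=3\tf\|i\|=750r\|i\|/\sqrt\eps.
\]

For such $i\ne0$ we have $|b|\ge5r\|i\|$ and $\gamma t_i\le r\|i\|$. The total mass of the sources present at time $t$ is almost surely $O(t^d)$, by the law of large numbers for the marks. If every type 1 site at time $t_i$ satisfied $\|x\|_1<2r\|i\|$, we would have
\[
1\le W_{t_i}(b)\le O(t_i^d)\,e^{r\|i\|}K^{-3r\|i\|},
\]
which is false for large $\|i\|$. So infinitely many type 1 sites satisfy $T(x)\le375\|x\|_1/\sqrt\eps$. The process started from the origin reaches our initial state in finite time with positive probability, and the strong Markov property completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first show that $\mathcal F\subset\mathcal U$. Let $\rho\in\mathcal F$ and $s=\eps+\delta/2$, so that $s/\ell\le1-\delta/4$. By Lemma~\ref{lem:dual}(ii), at most $d\sqrt{\eta_d}$ coordinates have $\ell|\rho_i|>\sqrt{\eta_d}$. By Lemma~\ref{lem:dual}(i),
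\[
\phi(s\rho)\le\cosh\sqrt{\eta_d}+\frac1d\sum_{k\le d\sqrt{\eta_d}}(Cd/k)^{1-\delta/4}\le\cosh\sqrt{\eta_d}+\frac C\delta\,\eta_d^{\delta/8}.
\]
The right side tends to $1$. Hence $(1+\eps)\phi(s\rho)<1+s$ for $d\ge d_0(\delta)$, and Lemma~\ref{lem:first} applies with $\mathcal K=\mathcal F$.

Fix $\rho\in\mathcal F$. The open cone $\{x:g(x)<\rho\cdot x+\xi\|x\|_1/2\}$ contains $e_1$. By \eqref{eq:upper}, Fact~\ref{f:shape} and Lemma~\ref{lem:first}, it contains only finitely many sources. So all but finitely many of its sites take type 2. The other half-axes follow by symmetry.

Now take $B$ from Lemma~\ref{lem:buse}, and sample the seeds independently of $B$ and the weights. Following (b) from the origin gives a path $0=y_0,y_1,\dots$ on which $B$ is strictly increasing and $T_\lambda(0,y_n)\le B(y_n)$. Let $z_n$ be the last source on the line of descent from $0$ to $y_n$, possibly $y_n$ itself. The edges from $z_n$ to $y_n$ on that line are crossed by type 2. By \eqref{eq:upper} and (a),
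\[
T(z_n)+T_\lambda(z_n,y_n)\le T(y_n)\le B(y_n)\le B(z_n)+T_\lambda(z_n,y_n).
\]
So $T(z_n)\le B(z_n)$. By (c) and Lemma~\ref{lem:first}, only finitely many sources satisfy this inequality. Thus one source equals $z_n$ for infinitely many $n$. It is a seed with infinitely many descendants, and K\"onig's lemma gives an infinite lineage of type 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\rho\in\mathcal D$ and $s=\ell\sqrt\eps/2$. Since $\cosh(\sqrt\eps\,u)-1\le\eps\cosh u$, Lemma~\ref{lem:dual}(i) gives
\[
\phi(s\rho)-1\le\frac\eps d\sum_{k\le d}(Cd/k)^{1/2}\le C_1\eps
\]
for an absolute constant $C_1$. So $(1+\eps)\phi(s\rho)\le1+(1+2C_1)\eps<1+s$ if $C_0>2+4C_1$. Thus $\mathcal D\subset\mathcal U$. By Lemma~\ref{lem:first}, all but finitely many sources satisfy $T(z)\ge g(z)+\xi\|z\|_1$. By \eqref{eq:upper} and Fact~\ref{f:shape}, only finitely many sites do. Hence there are finitely many sources, and $FPP_1$ dies out.
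\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

Theorems~\ref{thm:one} and~\ref{thm:ext} locate the extinction of $FPP_1$ up to a constant factor. Comparing the two branching random walks along the diagonal suggests the exact value.

\begin{question}
As $d\to\infty$ with $\eps$ fixed, does the transition from survival to extinction occur at
\[
\ell=\inf_{\theta>0}\frac{(1+\eps)\cosh\theta-1}\theta\Big/\inf_{\theta>0}\frac{\cosh\theta}\theta\ ?
\]
\end{question}

The same comparison along the axis suggests that the condition in Theorem~\ref{thm:two} is sharp. A converse would require control of $FPP_1$ in every direction, which a planar projection does not provide.

\begin{question}
If $\ell<\eps$ and $d$ is large, can $FPP_1$ survive while every lineage of $FPP_\lambda$ is finite?
\end{question}

High dimension enters our proof twice. It makes collisions at the front rare, and it makes the two growth shapes very different. In low dimensions any such difference should be small, and we know no way to detect it. The questions of \cite{FS} on coexistence for $d=2$, and for arbitrarily small $p$ when $d\ge3$, are not settled here.

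\begin{question}
Does Corollary~\ref{cor:main} hold for every $d\ge2$?
\end{question}

\end{document}
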